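# A Quadratic Stability Law for Linear Supply Chains with Non-Identical Order Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppliers who adapt their delivery rates slowly can suppress the bull-whip effect by observing the stock levels of $n$ downstream suppliers. We ask how long the adaptation time $T$ may be in the linearized model of Nagatani and Helbing, with forecast horizon $\tau$ and order function $W$. If all suppliers weight the observed stocks identically, the exact limit is $|W'|(T-\tau)=(n+1)/2$. We construct periodic patterns of non-negative weights that stabilize the chain whenever $|W'|(T-\tau)<(n+1)/2+n^2/4$. We also prove that no assignment of non-negative weights can improve the leading term $n^2/4$. The information range needed to stabilize a slow chain is therefore asymptotically $2\sqrt{|W'|T}$ instead of $2|W'|T$. If negative weights are allowed, $n=2$ suffices for every $T$.

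*Keywords:* supply chains, bull-whip effect, string stability, heterogeneity, Chebyshev polynomials, optimal velocity model

## 1. Introduction

Chains of suppliers and lines of vehicles become unstable for the same reason: each unit reacts to its neighbor with a delay. Nagatani and Helbing [1] used this analogy with the optimal velocity model [2] to compare order strategies. For suppliers who all give the weight $c_l$ to the stock $l$ stages downstream, they obtained the long-wave stability condition

$$T<\tau+\frac1{|W'|}\Big(\frac12+\sum_l l\,c_l\Big).\tag{1}$$

Looking ahead has also been studied extensively for traffic [3–7]. Hasebe, Nakayama and Sugiyama [4] singled out equal weights, for which the bracket in (1) is $(n+1)/2$. Tordeux et al. [5] gave a criterion covering all wavelengths and showed that short waves can become unstable first. In a related platoon model, Darbha et al. [6] obtained a tolerable lag that grows linearly with the communication range. Middleton and Braslavsky [7] derived integral constraints for limited ranges.

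Differences between the units are known to help [8–10]. The closest work is that of Korbmacher and Tordeux [10], who improve stability by maximizing the variance of the time gaps at a fixed mean. Here, all suppliers keep the same order function, adaptation time and steady-state inventory, and only their weights differ. We show that

- this alone makes the threshold quadratic in $n$, with stability at all wavelengths, and
- our construction attains the best possible leading coefficient.

To our knowledge, both statements are new. Section 2 defines the model, and Sec. 3 provides the tools of the stability analysis. Section 4 describes the construction. Section 5 derives the thresholds for five classes of strategies, and Sec. 6 collects the results and their limitations.

## 2. The Supply Chain Model

We number the suppliers $j=1,2,\dots$ from the consumers upstream, which reverses the numbering of Ref. [1]. Supplier $j$ has the stock level $N_j$ and receives products at the rate $\lambda_j$, while $\lambda_0$ is the consumption rate. The equations are

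$$\frac{dN_j}{dt}=\lambda_j-\lambda_{j-1},\qquad T\frac{d\lambda_j}{dt}=W\Big(\sum_{l=0}^n c_{j,l}\Big[N_{j-l}+\tau\frac{dN_{j-l}}{dt}\Big]\Big)-\lambda_j ,\tag{2}$$

where $\sum_l c_{j,l}=1$, and $c_{j,l}=0$ for $l\ge j$ or $l>n$. As in the strategies compared in Ref. [1], no upstream stocks are used.

A *strategy* is a choice of all the weights. We call it *admissible* if they are non-negative. Every strategy has the steady state $N_j=N_0$, $\lambda_j=W(N_0)$.

We assume $W'(N_0)<0$ and choose the time unit such that $|W'(N_0)|=1$. We abbreviate

$$m=n+1,\qquad \kappa=T-\tau .$$

We take $\tau\ge0$ and $\kappa>0$, since for $\kappa\le0$ reacting to the own stock is already sufficient.

## 3. Linear Stability Analysis

Let $x_j$ be the cumulative deviation of the deliveries, so that $\delta\lambda_j=dx_j/dt$ and $\delta N_j=x_j-x_{j-1}$. To let perturbations enter at every stage, we subtract an error $e_j$ from the weighted stock level perceived by supplier $j$. For a time dependence $e^{zt}$, linearization gives

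$$\zeta x_j=\sum_{l=0}^n c_{j,l}\,(x_{j-l-1}-x_{j-l})+e_j,\qquad \zeta=\zeta(z)=\frac{z(1+Tz)}{1+\tau z}.\tag{3}$$

The solution has the form

$$x_j=G_j(\zeta)\,x_0+\sum_{r=1}^jR_{jr}(\zeta)\,e_r .$$

For $j\ge1$, these rational functions vanish at infinity and have poles only at the points $-c_{r,0}$. We set $G_0=1$. The first supplier has no choice of weights, so that always $G_1=1/(1+\zeta)$.

Let $U=\{\zeta(z):\operatorname{Re}z\ge0\}$. We call the chain **stable** if there is a constant $M\ge1$ with

$$|G_j(\zeta)|\le M,\qquad |R_{jr}(\zeta)|\le M\qquad\text{for all } j\ge r\ge1,\ \zeta\in U.\tag{4}$$

This is string stability: the amplification of any perturbation is bounded independently of its frequency, its origin and the length of the chain. Since $R_{jj}=1/(\zeta+c_{j,0})$, it requires $c_{j,0}>0$.

### The region $U$

Write $\zeta=-p+\mathrm iq$. This point lies outside $U$ exactly if both roots of $Tz^2+(1-\tau\zeta)z-\zeta$ have negative real parts. For a polynomial $z^2+(a_1+\mathrm ib_1)z+a_2+\mathrm ib_2$, this is the case exactly if $a_1>0$ and $a_1(a_1a_2+b_1b_2)>b_2^2$ (the complex Hurwitz criterion, see Ref. [5]). Hence

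$$\zeta\notin U\iff p>0\ \text{ and }\ (\kappa-\tau^2p)\,q^2<p\,(1+\tau p)^2.\tag{5}$$

In particular, $U$ is closed, contains the half-plane $p\le0$, and avoids the negative real axis. Moreover,

$$U\subset\Pi(\kappa):=\{\zeta:\ p\le\kappa q^2\}.\tag{6}$$

From $|1+B\zeta|^2=1+B(B|\zeta|^2-2p)$ and $p\le\kappa|\zeta|^2$ we obtain

$$|1+B\zeta|\ge|1+B'\zeta|\quad\text{on }\Pi(\kappa),\qquad\text{if } B\ge B'\text{ and } B+B'\ge2\kappa.\tag{7}$$

### A sum rule

The attenuation per supplier is limited by an integral constraint of Bode type (cf. Ref. [7]). Consider a stable admissible strategy and a continuous function $\psi\ge0$ such that

$$\ln|G_j(\zeta(\mathrm i\omega))|\le\ln M-j\,\psi(\omega)\qquad\text{for all } j\text{ and real }\omega.\tag{8}$$

For real $\zeta>0$, the sequence $E_j=(1+\zeta)^{-j}$ solves (3) with $x_0=1$ and

$$e_j=\zeta E_j\Big[1-\sum_lc_{j,l}(1+\zeta)^l\Big].$$

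Since $\sum_{j\ge1}\zeta E_j=1$, condition (4) gives

$$|G_j-E_j|\le M\,[(1+\zeta)^n-1].$$

Therefore $G_j(\zeta(y/j))\to e^{-y}$ as $j\to\infty$, for every fixed $y>0$.

On the other hand, $G_j(\zeta(z))$ is analytic and bounded for $\operatorname{Re}z\ge0$. The logarithm of its modulus is thus at most the Poisson integral of its boundary values. At $z=y/j$, this gives

$$\ln|G_j(\zeta(y/j))|\le\ln M-\frac y\pi\int_{-\infty}^\infty\frac{\psi(\omega)\,d\omega}{\omega^2+y^2/j^2}.$$

We let $j\to\infty$ by monotone convergence, divide by $y$, and let $y\to\infty$. The constant $M$ drops out, and (8) implies

$$\int_{-\infty}^\infty\frac{\psi(\omega)}{\omega^2}\,d\omega\le\pi.\tag{9}$$

## 4. Design Approach

We first find a product of simple response functions that does not amplify any frequency. We then choose weights that make the chain realize this product.

### Distribution of the resonances

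The use of Chebyshev nodes is borrowed from the Chebyshev iteration of numerical analysis [11,12]. Fix $h>1$ and $0<K<(h^2+1)/4$, and define

$$\beta_b=\frac{1+h^{-2}}2+\frac{1-h^{-2}}2\cos\frac{(2b-1)\pi}{2L},\qquad b=1,\dots,L.\tag{10}$$

Put $s=(1-h^{-2})/2$, and define $\eta>0$ by $s\cosh\eta=(1+h^{-2})/2$. Then

$$s\sinh\eta=\frac1h,\qquad \frac{\cosh\eta}{2s\sinh^2\eta}=\frac{h^2+1}4 .$$

Let $C_L$ be the Chebyshev polynomial, $C_L(\cosh v)=\cosh Lv$. Comparing the zeros and the value at $\zeta=0$, we find

$$\prod_{b=1}^L\Big(1+\frac\zeta{\beta_b}\Big)=\frac{C_L(\cosh\eta+\zeta/s)}{\cosh L\eta}.$$

Differentiation at $\zeta=0$ gives $\sum_b1/\beta_b=hL\tanh L\eta$.

Now let $\zeta\in\Pi(K)$, and write $\cosh\eta+\zeta/s=\cosh(\xi+\mathrm i\varphi)$ with $\xi\ge0$. Then

$$p=s(\cosh\eta-\cosh\xi\cos\varphi),\qquad q=s\sinh\xi\sin\varphi .$$

Since $\sin^2\varphi\le2(1-\cos\varphi)$, the inequality $p\le Kq^2$ implies

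$$\cosh\xi-\cosh\eta\ge(1-\cos\varphi)\,H(\xi),\qquad H(\xi)=\cosh\xi-2Ks\sinh^2\xi .$$

The ratio $\sinh^2\xi/\cosh\xi$ is increasing, and $K<(h^2+1)/4$. Hence $H\ge H_0>0$ on some interval $[0,\eta+\eta_0]$ with $\eta_0>0$. For $\xi$ in this interval, it follows that $\xi\ge\eta$ and

$$\xi-\eta\ge \frac{H_0\sin^2\varphi}{2\sinh(\eta+\eta_0)} .$$

For all other $\xi$, we have $\xi-\eta>\eta_0$. In both cases $\xi-\eta\ge\gamma\sin^2\varphi$, with a constant $\gamma>0$ that depends only on $h$ and $K$.

Using the convexity of $\cosh^2$ and $|\sin L\varphi|\le L|\sin\varphi|$, we get

$$|C_L|^2=\cosh^2L\xi-\sin^2L\varphi\ \ge\ \cosh^2L\eta+\big(\gamma L\sinh2L\eta-L^2\big)\sin^2\varphi .$$

The last bracket is eventually positive. Thus, **for all sufficiently large $L$,**

$$\sum_{b=1}^L\frac1{\beta_b}<hL\qquad\text{and}\qquad\prod_{b=1}^L\Big|1+\frac\zeta{\beta_b}\Big|\ge1\quad\text{on }\Pi(K).\tag{11}$$

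### Realization by blocks of suppliers

Let $m\ge2$ and $P=mL$. Suppose that numbers $B_1=1$ and $B_2,\dots,B_L\ge1$ are given, with

$$\Delta:=P-\sum_bB_b\ge0.$$

Divide the suppliers $1,\dots,P$ into $L$ consecutive blocks of size $m$. We call the first member $j_b=(b-1)m+1$ of block $b$ its *head*. Choose a constant $A\ge2P+2\kappa$. For $j$ in block $b$, define

$$\alpha_j=A+B_1+\dots+B_b-j,\qquad A_b=\alpha_{j_b},\qquad Q_b=B_b(A_b+1-B_b).$$

The weights are as follows, and they are repeated with period $P$:

- The head of block $b$ gives the weight $1/B_b$ to its own stock and $1-1/B_b$ to the next downstream stock.
- Every other member $j$ gives the weight $\alpha_j/Q_b$ to the stock of its head and $1-\alpha_j/Q_b$ to its own.

We have $|\alpha_j-A|\le P$, so that $\alpha_j>P\ge B_b$ and

$$Q_b-A_b=(B_b-1)(A_b-B_b)\ge0 .$$

For non-heads, therefore, $0<\alpha_j<A_b\le Q_b$. The strategy is admissible, has range $n$, and all own weights are positive.

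We claim that, for $j$ in block $b$,

$$G_j=(1+\alpha_j\zeta)\,Z_b,\qquad Z_b=\frac1{1+A\zeta}\prod_{b'=1}^b\frac1{1+B_{b'}\zeta}.\tag{12}$$

With $b=0$ and $\alpha_0=A$, this formula includes $G_0=1$. For a non-head, it gives

$$G_{j-1}-G_j=\zeta Z_b .$$

For a head, we use $\alpha_{j-1}=A_b+1-B_b$ and $Z_{b-1}=(1+B_b\zeta)Z_b$ to obtain

$$G_{j-1}-G_j=\zeta(1+Q_b\zeta)Z_b .$$

With $e_j=0$, the right-hand side of (3) for a non-head is therefore $\zeta Z_b(1+\alpha_j\zeta)=\zeta G_j$. For a head it is

$$\zeta Z_b\Big[\frac{1+Q_b\zeta}{B_b}+\Big(1-\frac1{B_b}\Big)(1+B_b\zeta)\Big]=\zeta Z_b(1+A_b\zeta)=\zeta G_j ,$$

where the second term vanishes for $b=1$. This proves (12). In particular,

$$G_P=\frac{1+(A-\Delta)\zeta}{1+A\zeta}\prod_{b=1}^L\frac1{1+B_b\zeta}.\tag{13}$$

Because $B_1=1$, the equations of one period involve earlier periods only through the last variable $x_{\mu P}$ of the preceding one. Hence $G_{\mu P+j}=G_P^{\,\mu}G_j$. Likewise, every $R_{jr}$ equals either $R_{j'r'}$ or $G_{j'}G_P^{\,\mu}R_{Pr'}$, with $j',r'\le P$ and $\mu\ge0$. The finitely many functions with indices up to $P$ are bounded on $U$, since their poles are negative and they vanish at infinity.

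The chain is thus stable if $|G_P|\le1$ on $U$. By (6) and (7), the first factor in (13) has modulus at most one there. **The block strategy is therefore stable whenever**

$$\prod_{b=1}^L|1+B_b\zeta|\ge1\quad\text{on }\Pi(\kappa).\tag{14}$$

## 5. Discussion of Different Control Strategies

### (A) Identical weights

As a benchmark, we determine the best performance of the strategies covered by (1). Assume that $c_{j,l}=c_l$ for all large $j$, with real weights of either sign, and that the chain is stable. For large $r$, Eq. (3) gives

$$\sum_{\mu\ge0}R_{r+\mu,r}\,y^\mu=\frac1{\zeta+w(y)},\qquad w(y)=(1-y)\sum_lc_ly^l .$$

The coefficients are bounded for $\zeta\in U$, so $-w(y)\notin U$ for $|y|<1$. By (5) and continuity, $w(e^{\mathrm ik})=p-\mathrm iq$ satisfies

$$p\ge0,\qquad(\kappa-\tau^2p)\,q^2\le p\,(1+\tau p)^2\tag{15}$$

for every wave number $k$. Here $p=(1-\cos k)f(k)$, with

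$$f(k)=\sum_{l=0}^nc_l\Big(1+2\sum_{\mu=1}^l\cos\mu k\Big).$$

As $k\to0$, we have $q^2\sim k^2$, and (15) yields $2\kappa\le f(0)=1+2\sum_llc_l$. This is the non-strict form of (1).

The other wave numbers add the constraint $f\ge0$, so that Fejér's classical argument [13] applies. The trigonometric polynomial $f$ has degree at most $n$ and constant term one. Its values at the $m$ points $2\pi\mu/m$ therefore sum to $m$, and $f(0)\le m$. Equality requires double zeros at the other $n$ points. These determine $f$, and hence the weights, uniquely. The weights $c_l=1/m$ give equality.

Conversely, take $c_{j,l}=1/m_j$ for $l<m_j=\min(j,m)$. Then (3) telescopes to

$$(1+m_j\zeta)\,x_j=x_{j-m_j}+m_je_j .$$

For $2\kappa\le m$, we have $|1+m\zeta|\ge1$ on $U$ by (7), and the chain is stable. Thus, **identical weights can stabilize the chain if and only if**

$$T\le\tau+\frac{n+1}2.\tag{16}$$

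Condition (15) also shows that (1) is not sufficient. Strategy D′ of Ref. [1] has $c_0=0.8$, $c_3=0.2$ and $\tau=0$, and its instability was attributed to non-linear resonances. However, $w(\mathrm i)=0.6-\mathrm i$, so that (15) demands $T\le0.6$, whereas (1) allows $T<1.1$. At the turning point of the order function, the parameters of Ref. [1] correspond to $T=1$ in our units. The wave of length four is then linearly unstable.

### (B) Two alternating rules

The limit (16) can be exceeded already for $n=1$. Let odd suppliers use only their own stock. Let even suppliers give the weight $1/A$ to their own stock and $1-1/A$ to the next one, with $A>1$. Equation (3) gives

$$G_2=\frac{1+(A-1)\zeta}{(1+\zeta)(1+A\zeta)} .$$

As in Sec. 4, the chain is stable if $|G_2|\le1$ on $U$. On the parabola $p=Aq^2/2$, the squared modulus of the denominator minus that of the numerator equals

$$p^2\Big[2A-A^2(A-1)\,q^2+\frac{A^4}4q^4\Big].$$

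This is non-negative if $(A-1)^2\le2A$. Taking $A=2+\sqrt3$ and applying the maximum principle on $\Pi(A/2)$, we find **stability for**

$$T\le\tau+1+\frac{\sqrt3}2,\tag{17}$$

compared with $\tau+1$ for the best identical weights.

### (C) Chebyshev patterns

Let $n\ge1$ and $\kappa<K<(m^2+1)/4$. Take the nodes (10) with $h=m$. The largest node $\beta_1<1$ tends to one as $L\to\infty$. We can therefore choose $L$ such that (11) holds and $\beta_1K\ge\kappa$.

Put $B_b=\beta_1/\beta_b$. Then $B_1=1$, $B_b\ge1$ and $\sum_bB_b<mL$. If $\zeta\in\Pi(\kappa)$, then $\beta_1\zeta\in\Pi(\kappa/\beta_1)\subset\Pi(K)$, so that (11) implies (14). This proves our main result: **a stable, periodic, admissible strategy of range $n$ exists whenever**

$$\boxed{\,T<\tau+\frac{n+1}2+\frac{n^2}4\,}\tag{18}$$

**and each supplier needs at most one stock level besides its own.**

We can also prevent demand fluctuations from building up inside a period. Reorder the numbers such that $B_2\ge B_3\ge\dots\ge B_L$, keeping $B_1=1$. For fixed $\zeta\ne0$ in $U$, a factor $|1+B\zeta|$ is at least one exactly if $B\ge2p/|\zeta|^2$. In the order $B_2,\dots,B_L,B_1$, the partial products therefore first rise and then fall. They start at one and end at a value of at least one, so none is smaller than one.

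By (7), we also have $|1+A\zeta|\ge1$, and hence $|\zeta/(1+A\zeta)|\le2/A$. Inserting both facts into (12), and using $|\alpha_j-A|\le P$ and $|G_P|\le1$, we obtain

$$|G_j(\zeta)|\le\Big(1+\frac{2P}A\Big)\,|G_1(\zeta)|\qquad\text{for all } j\ge1,\ \zeta\in U.\tag{19}$$

No strategy can change $G_1$, and $A$ may be arbitrarily large. At every frequency, the largest response to demand along the chain is thus within a factor arbitrarily close to one of the optimum.

### (D) Arbitrary non-negative weights

We now show that no admissible strategy, periodic or not, improves the leading term of (18). Assume stability. Equation (3) gives

$$(\zeta+c_{j,0})\,G_j=\sum_{\mu=1}^{\min(j,m)}(c_{j,\mu-1}-c_{j,\mu})\,G_{j-\mu}.$$

The absolute values of the coefficients on the right sum to at most $2-c_{j,0}$, and all poles lie in $[-1,0)$. Induction on $j$ yields

$$|G_j|\le(2/d)^j\qquad\text{if }\operatorname{dist}(\zeta,[-1,0])\ge d,\quad 0<d\le1,\tag{20}$$

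$$|G_j|\le(2/|\zeta|)^{j/m}\qquad\text{if }|\zeta|\ge2.\tag{21}$$

For (21), we have used $(2-c_{j,0})/(|\zeta|-c_{j,0})\le2/|\zeta|$.

For $\tau=0$, we have $|\zeta(\mathrm i\omega)|\ge T\omega^2$. Then (8) holds with $\psi=m^{-1}\max\{0,\ln(T\omega^2/2)\}$, and the sum rule (9) gives a bound valid for every $n$:

$$T\le\frac{\pi^2}8(n+1)^2\qquad(\tau=0).\tag{22}$$

To obtain the sharp coefficient, fix any $\tau\ge0$. Consider a sequence of stable admissible strategies with $T\to\infty$ and $m\le2\sqrt T$. Define

$$\delta=(1+3\tau)\sqrt{6/T},\qquad d=\delta\ln T .$$

Take $T$ so large that $T\ge2\tau+6\tau^2$ and $0<3d\le1$. By (5), all points with $p\le3$ and $|q|\ge\delta$ belong to $U$.

*Step 1: a bound on a contour around the poles.* Consider the rectangle $|p-1-2d|\le d$, $|q|\le\delta$. On its horizontal sides $|G_j|\le M$, and on its vertical sides (20) applies. Since $\cos1>1/2$, the harmonic function

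$$\ln M+2j\ln\frac2d\cdot\frac{\cosh[(p-1-2d)/\delta]\,\cos(q/\delta)}{\cosh(d/\delta)}$$

dominates $\ln|G_j|$ on the boundary, and hence inside. On the middle segment $p=1+2d$, we use $\cosh(d/\delta)\ge T/2$ to get

$$\ln|G_j|\le\ln M+\frac{4j}T\ln\frac2d.\tag{23}$$

This segment is one side of the box $S=\{0\le p\le1+2d,\ |q|\le\delta\}$, which contains all poles. The other three sides lie in $U$. Hence (23) holds on the entire boundary of $S$.

*Step 2: attenuation outside the box.* Let $g(\zeta)=\operatorname{Re}\operatorname{arcosh}(2\zeta+1)\ge0$ be the Green function of the complement of $[-1,0]$. It is continuous, vanishes on this interval, is harmonic elsewhere, and equals $\ln|\zeta|+O(1)$ at infinity. We argue as in the Bernstein–Walsh lemma [14].

The function $\ln|G_j|+(j/m)g$ is subharmonic outside $S$ and bounded above by (21). By the maximum principle and (23), it is at most $\ln M+(j/m)\epsilon_T$ there, where

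$$\epsilon_T=\frac{4m}T\ln\frac2d+\max_Sg .$$

Since $m\le2\sqrt T$ and $S$ shrinks to $[-1,0]$, we have $\epsilon_T\to0$. Points with $g>\epsilon_T$ lie outside $S$, and at all other points of $U$ we can use (4). Hence (8) holds with

$$\psi(\omega)=\frac1m\max\{0,\ g(\zeta(\mathrm i\omega))-\epsilon_T\}.$$

*Step 3: the sum rule.* Substitute $\omega=\nu/\sqrt T$ in (9). For fixed $\nu$, we have $\zeta(\mathrm i\nu/\sqrt T)\to-\nu^2$. Moreover, $g(-\nu^2)=2\operatorname{arcosh}|\nu|$ for $|\nu|\ge1$. Fatou's lemma and an integration by parts give

$$\liminf_{T\to\infty}\frac{\pi m}{\sqrt T}\ge4\int_1^\infty\frac{\operatorname{arcosh}\nu}{\nu^2}\,d\nu=4\int_1^\infty\frac{d\nu}{\nu\sqrt{\nu^2-1}}=2\pi .$$

Consequently, **for every $\tau\ge0$ and $\varepsilon>0$, all stable admissible strategies with sufficiently large $T$ satisfy**

$$\boxed{\,n+1\ge(2-\varepsilon)\sqrt T\,}.\tag{24}$$

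This matches (18) to leading order.

### (E) Weights of both signs

The restriction to non-negative weights in (D) is essential. Use the definitions of Sec. 4 with blocks of size two and $B_1=1$, but now allow any $B_b>0$ with $\sum_bB_b\le2L$.

The heads keep their weights, of which $1-1/B_b$ may be negative. The second member of a block uses $1/A_b$ times its own stock plus $1-1/A_b$ times the *weighted* stock of its head. This strategy has range $n=2$ and positive own weights. Formula (12) remains valid, because the equation of the second member now reads

$$\frac{\zeta Z_b}{A_b}+\Big(1-\frac1{A_b}\Big)\zeta Z_b(1+A_b\zeta)=\zeta Z_b\,[1+(A_b-1)\zeta]=\zeta G_j .$$

The periods are coupled as before, so (14) is still sufficient for stability.

Given $\kappa$, choose $h>\max(2,4\kappa)$ and $K=h^2/4$. The nodes (10) become dense in $[h^{-2},1]$. For large $L$, therefore, (11) holds and some node $\beta_*$ lies in $[1/h,2/h]$. Put $B_b=\beta_*/\beta_b$, relabeled such that $B_1=1$. Then $\sum_bB_b<2L$ and $\kappa/\beta_*\le\kappa h<K$, so that (14) follows as in (C).

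Thus, **with signed periodic weights, the range $n=2$ suffices for every adaptation time.** By (16), identical signed weights of this range fail for $T>\tau+3/2$.

## 6. Summary, Discussion, and Outlook

We have determined how much stability can be gained from the stock levels of $n\ge1$ downstream suppliers. In the original time units, and with stability in the sense of (4), the results are as follows:

- With identical weights, the largest stabilizable adaptation time is exactly $\tau+(n+1)/(2|W'|)$. At this limit, only equal weights work.
- With supplier-dependent non-negative weights, the supremum $T_{\max}$ of the stabilizable adaptation times satisfies

$$T_{\max}\ge\tau+\frac1{|W'|}\Big(\frac{n+1}2+\frac{n^2}4\Big),\qquad T_{\max}=\big(1+o(1)\big)\frac{n^2}{4|W'|}\quad(n\to\infty,\ \tau\text{ fixed}).$$

- For example, $|W'|(T-\tau)=25$ requires $n=49$ with identical weights, while $n=9$ suffices with a Chebyshev pattern.
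- With supplier-dependent signed weights, there is no limit on $T$ for $n\ge2$.

The linearized optimal velocity model with weighted headways also has the form (3), so the same results hold for vehicle platoons of that type.

The gain has a price. The patterns require coordination and may have long periods. A large $A$ makes some inventories relax slowly. The response to internal errors is bounded independently of the chain length, but we have not minimized that bound.

Several questions remain open. The exact value of $T_{\max}$ for finite $n$ is not determined here, and (17) shows that (18) can be improved for $n=1$. We have not treated patterns that also use upstream stocks. Finally, like condition (1), our results concern small perturbations, and the non-linear regime requires a separate study.
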